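\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{\mathbf {P}}
\def\E{\mathbf {E}}
\def\Bin{\mathrm{Bin}}

\begin{document}

\title{Majority play in simultaneous bets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cs\'oka conjectured that, among all convex combinations of iid Bernoulli$(p)$
random variables, an average is the most likely to reach a threshold $t\geq p$.
For $\frac12<p\leq t\leq\frac23$ the predicted optimum runs through infinitely
many different averages, and only one point of this triangle had been settled.
We prove the conjecture for all $p$ at each of the thresholds
$\frac23,\frac35,\frac47,\ldots$, and on the whole triangle outside a narrow band
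along the diagonal. As an application we prove a conjecture of Milojevi\'c and
Sudakov near the upper end of its range.
\end{abstract}

\maketitle

A gambler divides a unit fortune into stakes $c_1\geq c_2\geq\cdots\geq 0$ and
places them on independent bets $\beta_1,\beta_2,\ldots$, each of which is $1$
with probability $p$ and $0$ with probability $q=1-p$. We write $\gamma=(c_i)$
and $S_\gamma=\sum c_i\beta_i$. The gambler needs to reach a threshold $t\geq p$,
and his best chance of doing so is
\[
\pi(p,t)=\sup_\gamma\ \P(S_\gamma\geq t).
\]

The same question comes up in data storage~\cite{A,LDH}. A file of size one is
encoded and spread over servers that are online independently with probability
$p$. It can be recovered if the online servers hold at least one unit of data. If
the total storage is $T$, then the best probability of recovery is
$\pi(p,\frac1T)$.

\begin{conjecture}[Cs\'oka, \cite{C}]\label{conj1}
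If $p\leq t$, then $\pi(p,t)$ is attained by dividing the fortune equally over
finitely many bets.
\end{conjecture}

Fokkink, Meester and Pelekis~\cite{FMP} proved this on a union of rectangles on
which \emph{bold play} is optimal. For $t>\frac12$, bold play puts everything on
one bet. Their rectangles include all $p\leq\frac12<t$ and all $p\leq\frac23<t$.
They also showed that bold play is not optimal anywhere in the triangle
$\frac12<p\leq t\leq\frac23$. There they determined $\pi$ at a single point,
$\pi(\frac23,\frac23)=\frac{20}{27}$, and we know of no other point of the
triangle that has been settled in the literature.

This triangle is our subject. For $t>\frac12$ let $k=k(t)$ be the positive
integer such that
\[
\frac{k+1}{2k+1}<t\leq\frac{k}{2k-1}.
\]
We say that \emph{majority play} is to divide the fortune equally over $2k-1$
bets. It reaches the threshold if most of these bets are won, which has probability
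\[
M_k(p)=\P\left(\Bin(2k-1,p)\geq k\right).
\]

\begin{theorem}\label{main}
Let $\frac12\leq p\leq t$ and $t>\frac12$, and let $k=k(t)$. Then
\[
M_k(p)\leq\pi(p,t)\leq M_{k+1}(p).
\]
Majority play is optimal, so that Conjecture~\ref{conj1} holds, in each of the
following cases:
\begin{enumerate}
\item[(a)] $t=\frac{k}{2k-1}$;
\item[(b)] $p=\frac12$, or $\frac1{2p-1}\geq\frac1{2t-1}+\frac32$;
\item[(c)] $t\leq\frac23$ and $t-p\geq\frac1{40}$.
\end{enumerate}
\end{theorem}

Case (a) includes $p=t$. It gives the sharp bound for the probability that a
weighted Bernoulli sum reaches its mean at infinitely many $p$, see
table~\ref{tab1}. Cases (b) and (c) show that each of the averages over
$3,5,7,\ldots$ bets is optimal on an open set of parameters. For instance, if the
total storage is $\frac53$ and $\frac12\leq p\leq\frac35$, then nothing is better
than storing a third of the file size on each of five servers.

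\begin{table}[htbp]
\centering
\begin{tabular}{l|cccc}
$p=t$ & $2/3$ & $3/5$ & $4/7$ & $5/9$\\ \hline
optimal number of bets & $3$ & $5$ & $7$ & $9$\\
$\pi(p,p)$ & $0.7407$ & $0.6826$ & $0.6531$ & $0.6345$\\
bold play & $0.6667$ & $0.6000$ & $0.5714$ & $0.5556$
\end{tabular}
\medskip
\caption{Values on the diagonal. The first column is from~\cite{FMP}.}
\label{tab1}
\end{table}

We also prove that bold play is optimal for all $t\geq p$ if
$\frac23<p\leq0.672$. We do not prove Cs\'oka's conjecture in full, not even for
$t>\frac12$. What remains of the triangle is contained in a band along the
diagonal, of width less than $\frac1{40}$ and of order $(2t-1)^2$ near
$t=\frac12$. We have no new results for $t<\frac12$.

After a review of related work, we prove an inequality that compares the two tails
of a weighted Bernoulli sum. We then reveal the bets in order of decreasing stake,
until there have been enough wins and enough losses for that inequality to apply to
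the remaining bets. This gives theorem~\ref{main}. Finally, we transfer our bound
from $p$ slightly above $\frac12$ to $p$ slightly above $\frac23$.

\section{Related problems and results}

Several of the conjectures that are discussed in~\cite{FMP} have since been
settled. Feige's conjecture was proved by Nie and Wei~\cite{NW} and by Fu et
al~\cite{Fu}, and Samuels' conjecture by Ling~\cite{Ling}. Chi, Sun and
Wang~\cite{CSW} proved the Erd\H{o}s matching conjecture for large matchings,
by way of a sharp tail bound for iid sums. These tail bounds optimize over all
distributions with given means. In our problem the coin is fixed, and the answer
depends on how $t$ is placed among the fractions $\frac k{2k-1}$.

The closest open problem concerns the diagonal.

\begin{conjecture}[Milojevi\'c and Sudakov, \cite{MS}]\label{conj2}
If $X$ is a convex combination of iid Bernoulli$(q)$ random variables and
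$q\leq\frac13$, then $\P(X\geq q)\geq q$.
\end{conjecture}

If we interchange wins and losses, we see that this holds whenever bold play is
optimal at $p=t=1-q$. It is known if $q$ is the reciprocal of an
integer~\cite{AEFT}. The Manickam--Mikl\'os--Singhi conjecture, recently proved by
Fan and Chen~\cite{FC} and by Wen and Lv~\cite{WL}, gives it for $q\leq\frac14$.
Wen and Lv extend this to $q\leq\frac14+\eta$ for an unspecified $\eta>0$. In all
these cases a single bet is extremal. For $\frac13<q<\frac12$ the inequality is
false~\cite{MS}. Theorem~\ref{main}(a) says that the sharp replacement at
$q=\frac{k-1}{2k-1}$, $k\geq 2$, is
\[
\P(X>q)\geq\P\left(\Bin(2k-1,q)\geq k\right).
\]

We use several known ideas. Pairing an outcome with its complement is the argument
by which Fishburn et al~\cite{Fish} showed that majority is the most probable
intersecting family if $p\geq\frac12$. Applied to all bets at once, it gives a bound
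that tends to $1$ with the number of bets if $p>\frac12$. Our task is to apply it to
a few bets only. For this we use the zero-bias transformation of Goldstein and
Reinert~\cite{GR}, and comparisons of truncated moments of the kind studied by
Pinelis~\cite{Pin}. The exchange inequalities in~\cite{FC,WL} are related to the
zero-bias identity at the mean. The spectral estimate in section~\ref{sec:high} is
the product measure form of an estimate in those two papers.

\section{Properties of $S_\gamma$}

It is shown in~\cite{FMP} that the supremum $\pi(p,t)$ does not change if it is
restricted to $\gamma$ with finitely many non-zero stakes. We only consider such
$\gamma$, and we keep the zero stakes at the end of the sequence. The case $p=1$ is
trivial, so from now on $\frac12\leq p<1$. We write $\rho=p/q\geq1$ and
$z_+=\max(z,0)$.

In this section $R=\sum c_i\xi_i$ is a finite sum, where $\xi_i=\beta_i-p$ and
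$0\leq c_i\leq h$ for some $h>0$. The $c_i$ need not add up to one. Since
$p\geq\frac12$, the sum is skewed to the left. We need two ways to express this.

\begin{lemma}\label{orders}
For every real $z$,
\[
\E(R-z)_+^2\leq\E(-R-z)_+^2
\qquad\text{and}\qquad
\E(R-\rho z)_+\leq\rho\,\E(-R-z)_+ .
\]
\end{lemma}

\begin{proof}
Let $\xi=\beta_1-p$ and $d(z)=\E(-\xi-z)_+^2-\E(\xi-z)_+^2$. This function is even,
because $d(z)-d(-z)=\E(\xi+z)^2-\E(\xi-z)^2=0$. For $z\geq0$ we have
$(q-z)_+\leq\frac qp(p-z)_+$, and so
\[
d(z)=q(p-z)_+^2-p(q-z)_+^2\geq0 .
\]
Hence $d\geq0$ everywhere. If we replace $\xi_i$ by $-\xi_i$ one index at a time,
conditioning on the other summands, we get the first inequality.

The random variable $-\rho\xi$ has mean zero and takes the two values $-p$ and
$\rho p$. The random variable $\xi$ has mean zero and lies between these values. A
convex function $\phi$ lies below its chords, so $\E\phi(\xi)\leq\E\phi(-\rho\xi)$.
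Replacing one summand at a time gives $\E\phi(R)\leq\E\phi(-\rho R)$. Now take
$\phi(r)=(r-\rho z)_+$.
\end{proof}

The next theorem turns these moment inequalities into an inequality between
probabilities. It has no error term, and it does not depend on the number of
summands or on their variance.

\begin{theorem}\label{tails}
If $x\geq y$ and $qx+py\geq ph$, then
\[
\P(R\geq x)+\P(R\geq y)\leq1.
\]
In particular, $\P(R\geq ph)\leq\frac12$.
\end{theorem}

\begin{proof}
The assumptions imply $x>0$, which settles the case that all $c_i$ are zero. So let
$\sigma^2=pq\sum c_i^2>0$. By lowering $x$ and $y$ by the same amount we may assume
that $qx+py=ph$. Then
\[
x=ph+u,\qquad y=ph-v,\qquad\text{with } v\geq0 \text{ and } u=\rho v.
\]

Let $V_i$ be independent and uniform on $[-p,q]$. We may take $\xi_i=q$ if
$V_i>q-p$ and $\xi_i=-p$ otherwise. Then $V_i-\xi_i>-p$. Choose an independent
index $I$, with $\P(I=i)$ proportional to $c_i^2$, and put
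\[
R^*=R+c_I(V_I-\xi_I).
\]
This is the zero-bias transform of $R$. It has no atoms and $R^*>R-ph$. Therefore
\[
\P(R\geq x)+\P(R\geq y)\leq\P(R^*>u)+1-\P(R^*<-v),
\]
and it suffices to prove that $\P(R^*>u)\leq\P(R^*<-v)$.

Write $R_i=R-c_i\xi_i$. For a Lipschitz function $\psi$ we have
\[
\E[R\psi(R)]=pq\sum_i c_i\,\E\left[\psi(R_i+qc_i)-\psi(R_i-pc_i)\right]
=\sigma^2\,\E\psi'(R^*).
\]
Applying this to $(r-u)_+$ and to $(-r-v)_+$ we find
\begin{align*}
\sigma^2\,\P(R^*>u)&=\E(R-u)_+^2+u\,\E(R-u)_+,\\
\sigma^2\,\P(R^*<-v)&=\E(-R-v)_+^2+v\,\E(-R-v)_+ .
\end{align*}
Since $\rho+\frac1\rho\geq2$, we have $u\leq 2(u-v)+\frac v\rho$. Since $u\geq v$,
we also have
\[
(r-u)_+^2+2(u-v)(r-u)_+\leq(r-v)_+^2
\]
for all $r$. It follows that
\[
\sigma^2\,\P(R^*>u)\leq\E(R-v)_+^2+\frac v\rho\,\E(R-\rho v)_+ .
\]
By lemma~\ref{orders}, the two terms on the right are at most $\E(-R-v)_+^2$ and
$v\,\E(-R-v)_+$, respectively.
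\end{proof}

\section{Favorable odds}

Let $\frac12\leq p\leq t$ and $t>\frac12$. We write
\[
\theta=2p-1,\qquad\tau=2t-1,\qquad\eta=(2k+1)\tau-1,
\]
where $k=k(t)$. Then $0\leq\theta\leq\tau$, and the definition of $k$ says that
$\eta>0$ and $(2k-1)\tau\leq1$.

Fix $\gamma$. A \emph{word} $w\in\{0,1\}^\ell$ records the outcomes of the first
$\ell$ bets. Let $\P(w)$ be its probability and let $s(w)$ be the conditional
probability that $S_\gamma\geq t$, given $w$. The \emph{mirror image} $\bar w$ is
obtained by interchanging zeros and ones. We say that $w$ is \emph{safe} if
\[
s(w)+s(\bar w)\leq1.
\]
A \emph{stopping set} is a set of words, closed under taking mirror images, such
that almost surely exactly one of them is an initial segment of
$\beta_1\beta_2\cdots$.

\begin{lemma}\label{pairing}
Let $W$ be a stopping set of safe words, all of length at least $2j-1$. Call a word
\emph{leading} if it has at least $j$ ones among its first $2j-1$ letters. If every
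leading word in $W$ has at least as many ones as zeros, then
$\P(S_\gamma\geq t)\leq M_j(p)$.
\end{lemma}

\begin{proof}
Exactly one of $w$ and $\bar w$ is leading. If it is $w$, then
$\P(w)\geq\P(\bar w)$ because $p\geq q$. Summing over the leading words in $W$,
\[
\P(S_\gamma\geq t)=\sum\bigl(\P(w)s(w)+\P(\bar w)s(\bar w)\bigr)
\leq\sum\P(w)=M_j(p).\qedhere
\]
\end{proof}

We have two ways to prove that a word is safe. The first works best if much of the
fortune is placed on the bets that have not been revealed.

\begin{lemma}\label{race}
Let $w$ be a word of length $\ell$ in which each letter occurs at least $j$ times.
Let $h=c_{\ell+1}$ and $C=\sum_{i>\ell}c_i$. Then $w$ is safe if
\[
\bigl((2j+1)\tau-1-2\theta\bigr)h+(\tau-\theta)(C-h)\geq0.
\]
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the total stakes on the ones and on the zeros of $w$, so that
$A+B+C=1$. By symmetry we may assume $A\geq B$. If $h=0$, then $A+B=1<2t$, and at
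most one of $w$ and $\bar w$ reaches the threshold.

Let $h>0$ and $R=\sum_{i>\ell}c_i(\beta_i-p)$. Then $s(\bar w)=\P(R\geq x)$ and
$s(w)=\P(R\geq y)$, where
\[
x=t-B-pC\ \geq\ y=t-A-pC.
\]
Since $A\geq B\geq jh$, we find
\begin{align*}
2(qx+py)&=(\tau-\theta)(A+C)+(\tau+\theta)B\\
&\geq\bigl((2j+1)\tau-\theta\bigr)h+(\tau-\theta)(C-h)\ \geq\ (1+\theta)h=2ph.
\end{align*}
Theorem~\ref{tails} applies.
\end{proof}

The second way works best if little of the fortune remains. It is based on a
coupling of binomials. Let $a_l=\binom{2l}{l}4^{-l}$. We have
$M_l(\frac12)=\frac12$ and $M_l'(p)=l\binom{2l-1}{l}(pq)^{l-1}\leq2la_l$, and so
\begin{equation}\label{slope}
2M_l(p)-1\leq2la_l\theta.
\end{equation}

\begin{lemma}\label{binomial}
Let $m\geq1$ and $(2m+1)\theta\leq2$. Then two sequences of $m$ iid Bernoulli$(p)$
random variables can be coupled so that they have a one in at most one common
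position.
\end{lemma}

\begin{proof}
Let $K\sim\Bin(m,p)$ and
\[
\Delta_i=\P(K\geq i)+\P(K\geq m+2-i)-1,\qquad1\leq i\leq m+1.
\]
We claim that $\Delta_i\leq0$. Let $l=\lceil m/2\rceil$. By symmetry we may restrict
to $i\geq l+1$. We have $\Delta_i-\Delta_{i+1}=\P(K=i)-\P(K=m+1-i)$, and with
$z=2i-m-1$,
\[
\log\frac{\P(K=i)}{\P(K=m+1-i)}=z\log\rho-\log\frac{m+1+z}{m+1-z}.
\]
The right-hand side is concave for $z\geq0$ and vanishes at $z=0$. Therefore
$\Delta_i$ is first non-increasing and then non-decreasing, and its maximum is at
$i=l+1$ or at $i=m+1$. Clearly $\Delta_{m+1}\leq0$. For both parities of $m$,
\[
\Delta_{l+1}=2M_l(p)-1-\P(K=l).
\]
By \eqref{slope} it suffices to show that $\P(K=l)/a_l\geq2l\theta$. If $m=2l$, then
$2l\theta\leq1-\frac\theta2$ and
\[
\P(K=l)/a_l=(1-\theta^2)^l\geq1-l\theta^2\geq1-\tfrac\theta2 .
\]
If $m=2l-1$, then $2l\theta\leq1+\frac\theta2$ and
$2(l-1)\theta\leq1-\frac32\theta\leq\frac1{1+\theta}$, so that
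\[
\P(K=l)/a_l=(1+\theta)(1-\theta^2)^{l-1}
\geq(1+\theta)\bigl(1-(l-1)\theta^2\bigr)\geq1+\tfrac\theta2 .
\]
This proves the claim.

Generate two binomials $K$ and $K'$ by applying the quantile function to $V$ and to
$1-V$, where $V$ is uniform on $[0,1]$. The claim says that $K+K'\leq m+1$ almost
surely. Now put the $m$ positions in an independent uniformly random order. The first
sequence gets its ones in the first $K$ positions of this order, and the second gets
its ones in the last $K'$ positions.
\end{proof}

\begin{lemma}\label{blocks}
Let $m\geq1$ and $(2m+1)\theta\leq2$. Let $h=c_{2k+1}$ and $C=\sum_{i>2k}c_i$. If
\[
\left(\tfrac1m-\tau\right)(C-h)<\eta h,
\]
then all words of length $2k$ are safe.
\end{lemma}

\begin{proof}
Cut the indices $i>2k$ into consecutive blocks of length $m$. Extend $w$ and
$\bar w$ by using the coupling of lemma~\ref{binomial} independently on each block,
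and let $S$ and $S'$ be the two resulting payoffs. Each stake is won at most once,
except for at most one stake per block. The largest stake in the first block is $h$.
The largest stake in any later block is at most the average of that stake and the
$m-1$ stakes before it. Hence
\[
S+S'\leq1+h+\tfrac1m(C-h).
\]
On the other hand, the whole fortune is at least $(2k+1)h+(C-h)$, so
\[
2t=1+\tau\geq1+h+\eta h+\tau(C-h).
\]
It follows that $S+S'<2t$. At most one of the two payoffs reaches $t$.
\end{proof}

We now combine these two ways.

\begin{theorem}\label{general}
We have $M_k(p)\leq\pi(p,t)\leq M_{k+1}(p)$. If there is an integer $m\geq0$ such
that $(2m+1)\theta\leq2$ and
\begin{equation}\label{cond}
\eta(1-m\theta)\geq2\theta(1-m\tau),
\end{equation}
then $\pi(p,t)=M_k(p)$.
\end{theorem}

\begin{proof}
Majority play gives the lower bound. For the upper bound, note that
\[
(2k+3)\tau-1-2\theta=\eta+2(\tau-\theta)>0.
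\]
By lemma~\ref{race}, every word in which each letter occurs at least $k+1$ times is
safe. Let $W_1$ be the stopping set that arises if we reveal bets until this first
happens. If a word in $W_1$ has at least $k+1$ ones among its first $2k+1$ letters,
then it ends with its $(k+1)$-st zero. So it has at least as many ones as zeros, and
lemma~\ref{pairing} with $j=k+1$ gives $\P(S_\gamma\geq t)\leq M_{k+1}(p)$.

Now assume \eqref{cond}. Let $h=c_{2k+1}$ and $C=\sum_{i>2k}c_i$. First suppose that
\begin{equation}\label{much}
(\tau-\theta)(C-h)\geq(2\theta-\eta)h.
\end{equation}
Call a word with exactly $k$ ones and $k$ zeros a \emph{tie}. By lemma~\ref{race},
all ties are safe. We stop after $2k$ bets if they form a tie, and otherwise we stop
as in $W_1$. This gives a stopping set $W_2$ of safe words. Consider a word in $W_2$
with at least $k$ ones among its first $2k-1$ letters. Either it is a tie, or it has
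at least $k+1$ ones among its first $2k$ letters and ends with its $(k+1)$-st zero.
In both cases it has at least as many ones as zeros. Lemma~\ref{pairing} with $j=k$
gives $\P(S_\gamma\geq t)\leq M_k(p)$.

Next suppose that \eqref{much} fails. Then $h>0$ and $\eta<2\theta$, so \eqref{cond}
forces $m\geq1$. We check the condition of lemma~\ref{blocks}. It is obvious if
$m\tau\geq1$. If $m\tau<1$, then we rewrite \eqref{cond} as
\[
\eta(\tau-\theta)\geq(2\theta-\eta)\left(\tfrac1m-\tau\right)>0.
\]
In particular $\tau>\theta$, and the failure of \eqref{much} gives
\[
\left(\tfrac1m-\tau\right)(C-h)
<\left(\tfrac1m-\tau\right)\frac{(2\theta-\eta)h}{\tau-\theta}\leq\eta h.
\]
So all words of length $2k$ are safe. They form a stopping set to which
lemma~\ref{pairing} applies with $j=k$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
In case (a) we have $\eta=2\tau\geq2\theta$, and we take $m=0$. In case (b) we take
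$m=\lceil1/\tau\rceil$. Then $(2m+1)\theta\leq2$, the left-hand side of \eqref{cond}
is positive, and the right-hand side is not.

In case (c) we have $\tau\geq\theta+\frac1{20}$. If $\tau\leq\frac15$ and $\theta>0$,
then
\[
\frac1\theta-\frac1\tau=\frac{\tau-\theta}{\tau\theta}
\geq\frac{1/20}{(1/5)(3/20)}>\frac32,
\]
and we are in case (b). It remains to consider $\frac15<\tau\leq\frac13$, where
$k=2$ and $\theta\leq\frac{17}{60}<\frac27$. If $\theta\leq\frac2{11}$, then $m=5$
works because $5\tau>1$. If $\frac2{11}<\theta\leq\frac29$ we take $m=4$, and the
difference of the two sides of \eqref{cond} is
\[
\tau(5-12\theta)-1+2\theta\geq-12\theta^2+\tfrac{32}5\theta-\tfrac34 .
\]
If $\frac29<\theta\leq\frac27$ we take $m=3$, and the difference is
\[
\tau(5-9\theta)-1+\theta\geq-9\theta^2+\tfrac{111}{20}\theta-\tfrac34 .
\]
Both quadratics are concave and are positive at the endpoints of their intervals.
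\end{proof}

The upper bound holds everywhere on the diagonal, and we will need it in the
following form.

\begin{corollary}\label{diagonal}
If $p=\frac{1+\theta}2>\frac12$, then
$2\pi(p,p)-1\leq\sqrt{\frac23\theta(1+3\theta)}$.
\end{corollary}

\begin{proof}
Apply \eqref{slope} with $l=k+1\leq\frac{1+3\theta}{2\theta}$, and use the standard
estimate $a_l\leq1/\sqrt{3l}$.
\end{proof}

\section{High threshold}\label{sec:high}

If $t>\frac23$, then majority play and bold play are the same. The recent
work on conjecture~\ref{conj2} approaches the range $\frac14<q<\frac13$ from below.
Corollary~\ref{diagonal} allows us to enter it from above.

\begin{theorem}\label{bold}
If $\frac23<p\leq0.672$, then bold play is optimal for every $t\geq p$.
Consequently, conjecture~\ref{conj2} holds for $0.328\leq q<\frac13$, even with
$\P(X>q)$ in place of $\P(X\geq q)$.
\end{theorem}

\begin{proof}
Since $\pi$ is non-increasing in $t$, it suffices to prove that
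$\P(S_\gamma\geq p)\leq p$. For a set of indices $A$ we write
$c(A)=\sum_{i\in A}c_i$. We say that $A$ is \emph{light} if $c(A)\leq q$ and
\emph{heavy} otherwise. We need to show that the set of lost bets is heavy with
probability at least $q$.

Let $n$ be the number of non-zero stakes. Assign each index in $\{2,\ldots,n\}$
independently to a set $A$ with probability $q$, to a set $B$ with probability $q$,
and to neither with probability $1-2q$. Define $f(A)=1$ if $A\cup\{1\}$ is light and
$g(A)=1$ if $A$ is heavy, and let both functions be zero otherwise. Then $fg=0$. Put
$\alpha=\E f(A)$, $b=\E g(A)$ and $r=q/p$. The set of lost bets is heavy with
probability $q(1-\alpha)+pb$. We therefore suppose that $b<r\alpha$, and derive a
contradiction.

Think of $A$ as the set of lost bets among $2,\ldots,n$. Then $A\cup\{1\}$ is light
if and only if $\sum_{i\geq2}c_i(\beta_i-p)\geq pc_1$. By theorem~\ref{tails},
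\begin{equation}\label{half}
\alpha\leq\tfrac12 .
\end{equation}

Define an operator $T$ by $T\phi(A)=\E[\phi(B)\mid A]$. Suppose that $f(A)=1$ and let
$U=\{2,\ldots,n\}\setminus A$, so that $c(U)\geq p$. Given $A$, the set $B$ contains
each element of $U$ independently with probability $r$. If $B$ is light, then
$c(B)\leq q\leq r\,c(U)$, and so $c(U\setminus B)\geq(1-r)c(U)$. This is an instance of
our problem in which the odds and the threshold are both $1-r$. Hence
\[
Tg(A)\geq1-\pi(1-r,1-r).
\]
Let $\delta=1-2r$. Our assumption on $p$ says that $0<\delta\leq\frac1{42}$. By
corollary~\ref{diagonal},
\[
\frac{1-\pi(1-r,1-r)}{r}\geq\frac{1-\sqrt{5\delta/7}}{1-\delta}>0.888 .
\]
For the last inequality, note that $\sqrt{5\delta/7}-0.888\,\delta$ increases on
$[0,\frac1{42}]$ and is less than $0.11$ at the right endpoint. Writing
$\langle\phi,\psi\rangle=\E[\phi(A)\psi(A)]$, we conclude that
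\begin{equation}\label{lower}
\langle f,Tg\rangle>0.888\,r\alpha .
\end{equation}

We bound the same quantity from above, following~\cite{FC,WL}. The products
$\prod_{i\in J}(1_{i\in A}-q)$ form an orthogonal basis of eigenfunctions of $T$, with
eigenvalues $(-r)^{|J|}$. On functions of mean zero, the spectrum of $T$ thus lies in
$[-r,r^2]$. Let $\omega=\frac12r(1-r)$. Then $T+\omega$ has norm at most
$\frac12r(1+r)$ on such functions. Since $\langle f,g\rangle=0$,
\[
\langle f,Tg\rangle=\langle f,(T+\omega)g\rangle
\leq(1+\omega)\alpha b+\tfrac12r(1+r)\sqrt{\alpha(1-\alpha)b(1-b)} .
\]
Now use $b<r\alpha\leq\frac14$, and then $r\leq\frac12$:
\begin{align*}
\frac{\langle f,Tg\rangle}{r\alpha}
&\leq(1+\omega)\alpha+\frac{1+r}2\sqrt{r(1-r\alpha)(1-\alpha)}\\
&\leq\frac98\alpha+\frac38\sqrt{(2-\alpha)(1-\alpha)}
\ \leq\ \frac98\alpha+\frac{\sqrt3}{16}(5-4\alpha).
\end{align*}
The last step is the inequality of the arithmetic and geometric means, applied to
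$2-\alpha$ and $3(1-\alpha)$. The final expression increases with $\alpha$. By
\eqref{half} it is at most $\frac{9+3\sqrt3}{16}<0.888$, which contradicts
\eqref{lower}.
\end{proof}

\section{Conclusion}

For $\frac12\leq p\leq t$ and $t>\frac12$, the optimal probability lies between two
consecutive majorities. We have shown that it is equal to the smaller one at all
thresholds $\frac k{2k-1}$, and on the triangle $\frac12\leq p\leq t\leq\frac23$ outside
a narrow band.

The proof of theorem~\ref{general} shows where the remaining difficulty lies. The
conjectured value follows as soon as all ties of length $2k$ are safe. On the diagonal
they need not be. Take $p=t=\frac58$, so that $k=2$, and eight equal stakes. After a
tie the gambler needs three of the last four bets, which has probability
$\frac{2125}{4096}>\frac12$. These stakes are not a counterexample: they succeed with
probability $0.651$, while majority play succeeds with probability $0.684$. The gain at
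the ties is more than offset by the chance of losing after an early lead. A proof for the
remaining band along these lines would have to weigh these two effects against each other.

\end{document}
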